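\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\ch}{\operatorname{ch}}

\numberwithin{equation}{section}

\title[Rational Gushel--Mukai fourfolds of discriminant 16]{Infinitely many families of rational Gushel--Mukai fourfolds of discriminant 16}
\author{Claude}
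\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 14E30, 14J35, 14J45}

\begin{document}

\begin{abstract}
We show that the general Gushel--Mukai fourfold of discriminant $16$ is birational to a fibration in sextic del Pezzo surfaces over the plane. We deduce that this Noether--Lefschetz divisor contains a dense countable union of families of rational fourfolds, each of codimension two in the moduli space.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the rationality of complex \emph{ordinary Gushel--Mukai fourfolds}, the smooth quadratic sections of the del Pezzo fivefold $\mathbb G(1,4)\cap\PP^8$. The very general one is irrational \cite{BMP}, and so is the very general member of infinitely many Noether--Lefschetz divisors \cite{Fay}. In the other direction, the fourfolds of discriminants $10$ and $20$ are rational \cite{DIM,HS}, and so are some more special ones \cite{StaG,StaE}. To our knowledge, no other Noether--Lefschetz divisor has been shown in the literature to contain a dense set of rational fourfolds.

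For cubic fourfolds there is a second source of rational examples, besides whole divisors. The divisors of discriminants $8$, $18$ and $24$ each contain a dense countable union of hypersurfaces parameterizing rational cubics, along which a Brauer class on a K3 surface vanishes. This is due to Hassett \cite{Has99}, to Addington, Hassett, Tschinkel and V\'arilly-Alvarado \cite{AHTV}, and to Hassett \cite{Has24}, respectively. Some special geometry is needed for such results, since an associated K3 surface does not by itself make a cubic rational \cite{OAI}.

We prove that the same phenomenon occurs for Gushel--Mukai fourfolds, in discriminant $16$. We start from the work of Staglian\`o \cite{Sta}, who described the first Noether--Lefschetz divisors by explicit surfaces in order to prove that they are uniruled. One of his surfaces has degree $10$ and sectional genus $3$. We show that the cubics singular along it define a fibration in sextic del Pezzo surfaces (Theorem~\ref{thmFib}). As a consequence, one parity condition on the Hodge classes implies rationality, with at most finitely many exceptional lattices (Theorem~\ref{thmRat}). This condition holds on a dense subset of the divisor (Corollary~\ref{corDense}).

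The fibration comes from a two-ray game, in the spirit of Takeuchi \cite{Tak} and of the trisecant flops of Russo and Staglian\`o \cite{RS}. The passage from the fibration to rationality follows \cite{AHTV}. The existence of the surface was established in \cite{Sta} by computer, and we quote it. No further machine computation is used.

Section~\ref{prelim} collects what we need about Hodge classes and about the surface. Section~\ref{main} contains the main results and their proofs, except for an enumerative calculation, which is done in Section~\ref{comp}.

\section{Preliminaries}\label{prelim}

\subsection{Parameter space and periods}\label{periods}
Fix a smooth hyperplane section $Y\subset\PP^8$ of $\mathbb G(1,4)$, and let $\mathcal P\subset|\OO_Y(2)|=\PP^{39}$ be the open set of smooth quadratic sections. By a \emph{GM fourfold} we always mean a member $X$ of $\mathcal P$. It is cut out by six quadrics in $\PP^8$. Its Picard group is generated by the hyperplane class $H$, and $-K_X=2H$. On $X$ we have
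\[
H^2=\sigma_2+\sigma_{1,1},\quad H^4=10,\quad H^2\sigma_{1,1}=4,\quad \sigma_{1,1}^2=2,\quad c_2(X)=4H^2-\sigma_2 .
\]

We use the following facts from \cite[Sections~4--6]{DIM}. The lattice $H^4(X,\ZZ)$ is unimodular of signature $(22,2)$, and $h^{3,1}(X)=1$. The lattice $\Hdg(X)=H^4(X,\ZZ)\cap H^{2,2}(X)$ is positive definite. A class is \emph{vanishing} if it is orthogonal to $\sigma_2$ and $\sigma_{1,1}$. The local period map for the vanishing cohomology is a submersion. Consequently, if $\Lambda\subset\Hdg(X)$ is a primitive sublattice containing $\sigma_2$ and $\sigma_{1,1}$, then $\Lambda$ remains of type $(2,2)$ along a smooth germ in $\mathcal P$ of codimension $\operatorname{rk}\Lambda-2$. At the very general point of this germ, $\Lambda$ is the whole lattice of Hodge classes.

Every class in $\Hdg(X)$ is the class of an algebraic cycle with integer coefficients \cite[Corollary~1.2]{Per}.

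\subsection{The divisor of discriminant 16}\label{d16}
A \emph{marking} of $X$ is a vanishing class $\kappa\in\Hdg(X)$ with $\kappa^2=4$ such that
\[
\Lambda_\kappa=\langle\sigma_2,\sigma_{1,1},\kappa\rangle
\]
is primitive in $H^4(X,\ZZ)$. By \cite[Proposition~6.2]{DIM}, $X$ has discriminant $16$ exactly when it has a marking. These fourfolds form an irreducible hypersurface $\mathcal P_{16}\subset\mathcal P$, lying over the divisor $\mathfrak p^{-1}(\mathcal D_{16})$ of the moduli space $\mathcal M_4^{GM}$ (see \cite[Subsection~1.2]{Sta}).

The marked fourfolds $(X,\kappa)$ form an algebraic variety $\mathcal H$, finite over $\mathcal P_{16}$ \cite{CDK}. By Subsection~\ref{periods}, it is smooth of pure dimension $38$, and a very general $X\in\mathcal P_{16}$ has just two markings $\pm\kappa$.

\subsection{Surfaces of degree 10 and genus 3}\label{surfaces}
We consider smooth rational surfaces $S\subset Y$ with
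\begin{equation}\label{inv}
H^2\cdot S=10,\qquad \sigma_{1,1}\cdot S=4,\qquad H\cdot K_S=-6,\qquad K_S^2=2 .
\end{equation}
Their sectional genus is $3$. The following is case~11 of \cite[Theorem~2.1 and Table~1]{Sta}, with the properties listed at the beginning of \cite[Section~2]{Sta}.

\begin{theorem}[Staglian\`o]\label{thmSta}
There is a smooth rational surface $S_0\subset Y$ satisfying \eqref{inv}, contained in a GM fourfold, and cut out scheme-theoretically by hypersurfaces of degree at most two. It lies on a unique component $\mathcal S$ of the Hilbert scheme of $Y$. The variety $\{(S,X)\in\mathcal S\times\mathcal P: S\subset X\}$ has an irreducible component $\mathcal Z^\circ$ which dominates $\mathcal S$ and whose image in $\mathcal P$ is a dense subset of $\mathcal P_{16}$.
\end{theorem}

Let $S$ be a smooth rational surface satisfying \eqref{inv} in a GM fourfold $X$. Its normal bundle $N$ has $c_1(N)=2H+K_S$. Using $c_2(X)\cdot S=34$ and $c_2(S)=10$, we get
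\begin{equation}\label{normal}
H\cdot c_1(N)=14,\qquad c_1(N)^2=18,\qquad c_2(N)=[S]^2=14 .
\end{equation}
Hence $[S]-H^2$ is a vanishing class of square $4$.

Let $\pi:X'\to X$ be the blow-up of $S$, with exceptional divisor $E$, and put
\[
A=-K_{X'}=2H-E,\qquad L=2A-H=3H-2E .
\]
The classes $A$ and $H$ form a basis of $\operatorname{Pic}(X')$. By \eqref{normal}, we have $H^3E=0$, $H^2E^2=-10$, $HE^3=-14$ and $E^4=-4$. Therefore
\begin{equation}\label{numbers}
\begin{gathered}
A^4=28,\qquad A^3H=34,\qquad A^2H^2=30,\qquad AH^3=20,\\
A^3L=22,\qquad A^2L^2=6,\qquad AL^3=-24 .
\end{gathered}
\end{equation}

\begin{definition}
Such a pair $(S,X)$ is \emph{good} if $S$ spans $\PP^8$, $X$ contains no plane, and $[S]-H^2$ is a marking.
\end{definition}

\begin{lemma}\label{lemGood}
There is a closed subset $\mathcal H_0\subset\mathcal H$ of dimension at most $37$ such that, for every $(X,\kappa)\in\mathcal H\setminus\mathcal H_0$, there is a good pair $(S,X)$ with $[S]-H^2=\pm\kappa$.
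\end{lemma}

\begin{proof}
By Subsection~\ref{d16}, it suffices to show that the general pair in $\mathcal Z^\circ$ is good. For the surface $S_0$, the divisor $A$ is nef and $A^3(H-E)=28-34<0$. Thus $H-E$ is not effective. So $S_0$ spans $\PP^8$, and so does the general member of $\mathcal S$. The fourfolds containing a plane have codimension at least two \cite[Section~7]{DIM}. Finally, for the very general pair, $\Hdg(X)$ has rank $3$ and discriminant $16$, so it equals $\langle\sigma_2,\sigma_{1,1},[S]\rangle$. Primitivity of this sublattice is preserved under deformation of the pair.
\end{proof}

\begin{lemma}\label{lemSyz}
Let $(S,X)$ be a good pair, and $\II=\II_{S/X}$. Then $H^1(\II(1))=0$, and on $\PP^8$ there is an exact sequence
\begin{equation}\label{pres}
\OO_{\PP^8}(-1)^{\oplus m}\longrightarrow\OO_{\PP^8}^{\oplus12}\longrightarrow\II(2)\longrightarrow0
\end{equation}
in which the second map is given by a basis of $H^0(\II(2))$. Moreover, $\omega_S(1)$ is globally generated.
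\end{lemma}

\begin{proof}
A smooth hyperplane section $C\subset\PP^7$ of $S$ is a linearly normal curve of degree $10$ and genus $3$. Since $10\geq2\cdot3+3$, it is projectively normal, and its ideal is generated by quadrics with linear first syzygies \cite[Theorem~4.a.1]{Gre}. Hence $S$ is arithmetically Cohen--Macaulay, with the same Betti numbers. In particular, $H^1(\II(1))=0$. The ideal of $S$ is generated by $45-27=18$ quadrics. Dividing by the six quadrics of $X$ gives \eqref{pres}.

Since $H^1(\omega_S)=0$, the restriction $H^0(\omega_S(1))\to H^0(\omega_C)$ is onto. As $\omega_C$ is globally generated and $C$ can be chosen through any point of $S$, the last assertion follows.
\end{proof}

\section{New families of rational GM fourfolds}\label{main}

The curves on $X'$ with $A$-degree zero turn out to be the lifts of bisecant lines to $S$ contained in $X$. After flopping them, the system $|L|$ becomes base point free. This gives our first result.

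\begin{theorem}\label{thmFib}
Let $(S,X)$ be a good pair. The cubic sections of $X$ singular along $S$ form a net, and the map they define fits in a diagram
\[
\xymatrix{X'\ar[d]_{\pi}\ar@{-->}[r]^{\text{flop}}&X^+\ar[d]^{\psi}\\ X\ar@{-->}[r]&\PP^2}
\]
where $X^+$ is smooth and projective and $\psi$ is a surjective morphism. The general fiber of $\psi$ is a del Pezzo surface of degree $6$, and its image in $X$ has class
\[
2H^2+\sigma_{1,1}-[S].
\]
In particular, the general GM fourfold of discriminant $16$ is birational to a fibration in sextic del Pezzo surfaces over $\PP^2$.
\end{theorem}

\begin{theorem}\label{thmRat}
There is an integer $d_0$ with the following property. Let $X$ be a GM fourfold with a marking $\kappa$ and a class $\gamma\in\Hdg(X)$ such that
\begin{equation}\label{odd}
\gamma\cdot(\sigma_2+\kappa)\equiv1\pmod 2 .
\end{equation}
Then $\Hdg(X)$ has rank at least $4$, and $X$ is rational in each of the following cases:
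\begin{enumerate}[\rm(a)]
\item $\pm\kappa=[S]-H^2$ for some good pair $(S,X)$;
\item $\Hdg(X)$ has rank $4$ and discriminant greater than $d_0$;
\item $\Hdg(X)$ has rank at least $5$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corDense}
The divisor $\mathfrak p^{-1}(\mathcal D_{16})$ contains a countable union of subvarieties of codimension two in $\mathcal M_4^{GM}$ which parameterize rational fourfolds, and this union is dense in the divisor for the Euclidean topology. In particular, it is not contained in any finite union of other Noether--Lefschetz divisors.
\end{corollary}

\begin{remark}
The theorem agrees with the prediction of Kuznetsov and Perry \cite[Conjecture~3.12]{KP}. The Mukai lattice of the Kuznetsov component of $X$ contains two orthogonal algebraic classes $\lambda_1,\lambda_2$ of square $2$, and $\kappa$ has square $-4$ in it. So $w=\lambda_1+\lambda_2+\kappa$ is isotropic. Condition \eqref{odd} says that some algebraic class pairs oddly with $w$. Then $w$ lies in an algebraic hyperbolic plane, and the Kuznetsov component is the derived category of a K3 surface by \cite{PPZ}. This is not used below.
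\end{remark}

\begin{remark}
We do not compute $d_0$, nor decide whether any exceptions really occur. We also do not prove the prediction of \cite{KP} on the whole divisor, since we say nothing about the fourfolds for which \eqref{odd} has no solution.
\end{remark}

In the next three subsections, $(S,X)$ is a good pair.

\subsection{The flop}\label{flop}
We write $\PP(\mathcal E)$ for the scheme of invertible quotients of a sheaf $\mathcal E$. Since $S$ is smooth, $X'=\PP(\II(2))$. By \eqref{pres}, $X'$ is cut out in $\PP^8\times\PP^{11}$ by bilinear equations. The second projection $\varphi:X'\to\PP^{11}$ is the morphism given by $|A|$. Its scheme-theoretic fibers are therefore linear subspaces of $\PP^8$ contained in $X$ (this use of linear syzygies is as in \cite{HKS,Ver}). As $X$ contains no plane, each nonempty fiber is a reduced point or a line $\ell$, with
\[
A\cdot\ell=0,\qquad H\cdot\ell=1,\qquad L\cdot\ell=-1 .
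\]
View the bilinear equations as a linear system in the nine coordinates of $\PP^8$. Let $B\subset\PP^{11}$ be the determinantal scheme where this system has rank at most $7$, and put $R=\varphi^{-1}(B)$. Then $R\to B$ is a $\PP^1$-bundle, and $\varphi$ is an embedding outside $R$.

\begin{lemma}\label{lemSmall}
We have $\dim B\leq1$. Over a neighborhood of any point of $B$,
\begin{equation}\label{local}
X'=\{(u,x)\in U\times\PP^1: M(u)\,x=0\},
\end{equation}
where $U$ is smooth of dimension $5$, $M$ is a $2\times2$ matrix of functions on $U$, $B=\{M=0\}$, and $H$ is the pull-back of $\OO_{\PP^1}(1)$.
\end{lemma}

\begin{proof}
Since $A^4>0$, we have $R\neq X'$. Suppose that $R$ contains a prime divisor $D$. It is a $\PP^1$-bundle over a surface, so $D\cdot\ell=-2$ by adjunction. Thus $D=aA-2H$ with $a\in\ZZ$. Then $0=A^3D=28a-68$, which is impossible.

Let $b\in B$, with maximal ideal $\mathfrak m$ and fiber $\ell$. On an affine neighborhood $U_0\subset\PP^{11}$ of $b$, we can eliminate seven of the nine coordinates. Then $X'$ is defined in $U_0\times\PP^1$ by an ideal $\mathcal J$ with $\mathcal J(1)$ globally generated. The restriction of the conormal bundle to $\ell$ fits in
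\[
0\to\mathcal J/\mathfrak m\mathcal J\to(\mathfrak m/\mathfrak m^2)\otimes\OO_\ell\to N^\vee_{\ell/X'}\to0 .
\]
It has rank $8$ and degree $-2$, and its summands have degree $0$ or $-1$. So it is $\OO^{\oplus6}\oplus\OO(-1)^{\oplus2}$.

The sheaf $\mathfrak m\mathcal J$ is a quotient of a sum of copies of $\OO(-1)$, so $H^1(\mathfrak m\mathcal J)=H^1(\mathfrak m\mathcal J(1))=0$. Hence the generators of $\mathcal J/\mathfrak m\mathcal J$ lift to six functions on $U_0$, with independent differentials at $b$, and to two equations linear in $x$. By Nakayama's lemma, these generate $\mathcal J$ after shrinking $U_0$. Take for $U$ the zero locus of the six functions.
\end{proof}

The next statement is proved in Section~\ref{comp}, using only what precedes it.

\begin{proposition}\label{propCount}
The scheme $B$ is a curve of degree $24$, and $\pi_*[R]=7H^2-\sigma_{1,1}-3[S]$.
\end{proposition}

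\begin{lemma}\label{lemFlop}
The flop $X^+$ of $\varphi$ exists and is smooth and projective. Denote the strict transforms of $A$ and $L$ by the same letters. On $X^+$, the divisor $A=-K_{X^+}$ is base point free and big, $L+tA$ is ample for $t\gg0$, and
\begin{equation}\label{plus}
A^3L=22,\qquad A^2L^2=6,\qquad AL^3=0 .
\end{equation}
The graph of $X^+\dashrightarrow X$ sends $L^2$ to $2H^2+\sigma_{1,1}-[S]$.
\end{lemma}

\begin{proof}
In the notation of \eqref{local}, put $X^+=\{(u,y)\in U\times\PP^1:y\,M(u)=0\}$, where $y$ is a row vector. Smoothness of $X'$ over $b\in B$ means that the function $yMx$ has nonzero differential at $b$ for all nonzero constant vectors $x$ and $y$. This condition is symmetric, so $X^+$ is smooth.

On $X'$, the adjugate matrix of $M$ equals $x\cdot(z_0,z_1)$, where $z_0,z_1$ are sections of $\OO(-H)$. Locally over $U$, this line bundle is isomorphic to $\OO(L)$. The sections $z_0,z_1$ generate the ideal of $R$, and the map $X'\dashrightarrow X^+$ is $y=(z_0:z_1)$. So the strict transform of $L$ is relatively ample. The local models therefore glue to the projective variety
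\[
X^+=\operatorname{Proj}\bigoplus_{k\geq0}\varphi_*\OO(kL).
\]

This description also shows that $R$ is regularly embedded of codimension $2$, with normal bundle $N_R$ restricting to $\OO(-1)^{\oplus2}$ on each $\ell$. The blow-up of $R$ resolves the flop, and the divisor $L$ on $X^+$ pulls back to $L-\hat E$, where $\hat E$ is the exceptional divisor. The push-forwards of $\hat E,\hat E^2,\hat E^3$ to $X'$ are $0$, $-[R]$, $-c_1(N_R)\cap[R]$. Moreover, $A\cdot[R]$ is numerically equivalent to $24\ell$. Thus $A^3L$ and $A^2L^2$ are unchanged, while
\[
A(L-\hat E)^3=-24+3\cdot24-2\cdot24=0 .
\]
Finally, the push-forward of $(L-\hat E)^2$ to $X$ is
\[
9H^2-4[S]-\pi_*[R]=2H^2+\sigma_{1,1}-[S].\qedhere
\]
\end{proof}

\subsection{Cubics singular along the surface}

\begin{lemma}\label{lemNet}
We have $h^0(X',L)\geq3$, and $|L|$ has no fixed component.
\end{lemma}

\begin{proof}
Let $C\subset X'$ be the intersection of three general members of $|A|$. It is a smooth connected curve with $K_C=2A|_C$, so it has genus $29$, and $L|_C=K_C-H|_C$. A general $8$-dimensional subspace of $\PP^{11}$ is the span of nine general points of $\varphi(X')$. Hence $\pi(C)$ passes through nine general points of $X$, and $h^0(C,H)\geq9$. Since $H\cdot C=34$, Riemann--Roch gives
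\[
h^0(C,L)=h^0(C,H)-6\geq3 .
\]
Now $L-A=H-E$, $L-2A=-H$ and $L-3A=K_{X'}-H$. By Lemma~\ref{lemSyz}, Serre duality and Kodaira vanishing on $X$,
\[
H^1(X',L-A)=H^2(X',L-2A)=H^3(X',L-3A)=0 .
\]
The Koszul complex of $C$ then shows that $H^0(X',L)\to H^0(C,L)$ is onto.

Since $\varphi$ contracts no divisor, every prime divisor $D$ has $A^3D>0$. We have $A^3E=40$. If $D\neq E$, then $D=aH-bE$ with $b\geq0$, and
\[
A^3D=28b+34(a-2b).
\]
For $b\leq1$, this positive number is at least $28$. As $A^3L=22$, every component of a member of $|L|$ is different from $E$ and has $b\geq2$. Since $L=3H-2E$, every member of $|L|$ is a prime divisor. So there is no fixed component.
\end{proof}

\subsection{The del Pezzo fibration}
We use a theorem of Kawamata \cite{Kaw}. The exceptional locus of a small $K$-negative extremal contraction of a smooth projective fourfold is a disjoint union of planes with normal bundle $\OO(-1)^{\oplus2}$. The flip is smooth and projective. It is obtained by blowing up these planes and contracting each exceptional divisor $\PP^2\times\PP^1$ onto $\PP^1$.

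Let $\lambda$ be a line in one of these planes. Then $-K\cdot\lambda=1$. Flipping the plane lowers $b_4$ by one. A calculation on the blow-up shows that it lowers a product of divisors $D_1D_2D_3D_4$ by $\prod_i(D_i\cdot\lambda)$.

\begin{lemma}\label{lemNef}
There are a morphism $\psi:X^+\to W$ with connected fibers onto a normal projective variety, and an ample Cartier divisor $L_W$ on $W$, such that $L=\psi^*L_W$.
\end{lemma}

\begin{proof}
Let $Z$ be a smooth projective fourfold, isomorphic to $X^+$ in codimension one, on which $L+tA$ is ample for some $t>0$. We start with $Z=X^+$.

If $L$ is not nef on $Z$, let $t_0>0$ be minimal with $L+t_0A$ nef. This class vanishes on an extremal ray, on which $A$ is positive and $L$ is negative. By Lemma~\ref{lemNet}, the contraction of this ray is small. On its flip, $L+tA$ is ample for $t$ slightly less than $t_0$, so we can repeat the step. Since $b_4$ drops each time, we reach a fourfold $Z$ on which $L$ is nef. There $mL-K_Z=mL+A$ is ample for $m\gg0$. The base point free theorem then gives $\psi:Z\to W$ and $L_W$ as in the statement, and $A$ is $\psi$-ample.

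It remains to show that no flip took place. Suppose that $k\geq1$ planes were flipped in all, and that $L$ had degrees $-j_1,\dots,-j_k<0$ on them. By \eqref{plus}, on $Z$ we have
\[
A^3L=22+\sum j_i,\qquad A^2L^2=6-\sum j_i^2,\qquad AL^3=\sum j_i^3 .
\]
Here $A^2L^2\geq0$, since $L$ is nef and $|A|$ has no fixed component. The general member of $|A|$ is irreducible, as it is so on $X^+$. The Hodge index theorem on this threefold, for the nef divisor $L$ and the arbitrary divisor $A$, gives
\[
(A^2L^2)^2\geq(AL^3)(A^3L)\geq23 .
\]
Hence $A^2L^2=5$, so $k=j_1=1$ and $AL^3=1$. The Hodge index theorem on $Z$ gives
\[
1=(AL^3)^2\geq(L^4)(A^2L^2)=5L^4,
\]
so $L^4=0$. Thus $\dim W=3$, and the general fiber of $\psi$ is a smooth rational curve of $A$-degree $2$. But then $AL^3=2L_W^3$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFib}]
Since $A$ is big, \eqref{plus} shows that $\dim W=2$. The general fiber $T$ of $\psi$ is smooth, and $-K_T=A|_T$ is ample. In rational cohomology, $L^2=(L_W^2)[T]$. By Lemma~\ref{lemFlop}, $L_W^2$ times the class of the image of $T$ in $X$ equals
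\begin{equation}\label{fiber}
2H^2+\sigma_{1,1}-[S]=\sigma_2+2\sigma_{1,1}-\kappa,\qquad\text{where }\kappa=[S]-H^2 .
\end{equation}
This vector is primitive in $\Lambda_\kappa$, hence in $H^4(X,\ZZ)$. So $L_W^2=1$, the image of $T$ has class \eqref{fiber}, and $K_T^2=A^2L^2=6$.

By Lemma~\ref{lemNet}, $h^0(L_W)\geq3$. A projective surface with an ample Cartier divisor of square $1$ and three independent sections is $(\PP^2,\OO(1))$ \cite[Theorem~1.1]{KO}. Thus $W=\PP^2$ and $|L|$ is a net. The last assertion of the theorem follows from Lemma~\ref{lemGood}.
\end{proof}

\subsection{Rationality}
We need two more known facts.
\begin{itemize}
\item A sextic del Pezzo surface over a perfect field is rational over that field if it has a zero-cycle of degree prime to $6$ \cite[Proposition~8]{AHTV}.
\item In a smooth projective family of complex varieties, the rational fibers are parameterized by a countable union of closed subvarieties \cite{dFF,KT}.
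\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmRat}]
All products in the primitive lattice $\Lambda_\kappa$ are even. So $\gamma\notin\Lambda_\kappa$, and $\Hdg(X)$ has rank at least $4$.

Consider case (a). Condition \eqref{odd} does not depend on the sign of $\kappa$. Pull a codimension two cycle on $X$ back to a common resolution of $X$ and $X^+$, push it to $X^+$, and restrict it to the generic fiber of $\psi$. This gives a zero-cycle whose degree is the product of the given cycle with \eqref{fiber}. For $H^2$ the degree is $14$. The class $\gamma$ is algebraic, and for it the degree is odd. Hence the generic fiber has a zero-cycle of degree $1$ or $7$. It is therefore rational over $\mathbb C(\PP^2)$, and $X$ is rational.

The set $\mathcal H_0$ of Lemma~\ref{lemGood} has finitely many irreducible components. Let $d_0$ be an upper bound for the discriminants of the lattices of Hodge classes at their very general points.

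In cases (b) and (c), there is a primitive lattice $\Lambda\subset\Hdg(X)$ of rank $4$ and discriminant greater than $d_0$ which contains $\Lambda_\kappa$ and a solution of \eqref{odd}. In case (b), take $\Lambda=\Hdg(X)$. In case (c), choose $\gamma'\in\Hdg(X)$ linearly independent of $\Lambda_\kappa+\ZZ\gamma$. The saturations of the lattices $\Lambda_\kappa+\ZZ(\gamma+2m\gamma')$, for $m\in\ZZ$, are pairwise distinct. A positive definite lattice has only finitely many sublattices of given rank and bounded discriminant, so one of these will do.

Let $\Gamma\subset\mathcal H$ be a small connected representative of the germ at $(X,\kappa)$ along which $\Lambda$ remains of type $(2,2)$. It is smooth of dimension $37$, and its very general point has lattice of Hodge classes $\Lambda$. If $\Gamma$ lay in $\mathcal H_0$, it would contain a nonempty Euclidean open subset of a component of $\mathcal H_0$, contrary to the choice of $d_0$. So, by case (a), a dense open subset of $\Gamma$ parameterizes rational fourfolds. By the Baire category theorem, one of the countably many closed subvarieties of rational fourfolds contains a nonempty open subset of $\Gamma$. It then contains all of $\Gamma$, and $X$ is rational.
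\end{proof}

\begin{proof}[Proof of Corollary~\ref{corDense}]
Let $\Delta\subset\mathcal H\setminus\mathcal H_0$ be a small ball around a point $(X,\kappa)$, and trivialize the cohomology over it. The periods of the points of $\Delta$ fill an open set of negative definite planes in $\Lambda_\kappa^\perp\otimes\mathbb R$, a space of signature $(19,2)$. Fix a nonzero vector of this space orthogonal to one of these planes. Every nearby vector is orthogonal to a nearby plane. Hence the real classes that have type $(2,2)$ somewhere on $\Delta$ contain a nonempty open cone in $H^4(X,\mathbb R)$.

The vector $\sigma_2+\kappa$ is primitive in the unimodular lattice $H^4(X,\ZZ)$. So the integral classes satisfying \eqref{odd} form a nonempty coset of a subgroup of index two, and such a coset meets every nonempty open cone. Thus some class $\gamma$ satisfying \eqref{odd} has type $(2,2)$ along a nonempty hypersurface of $\Delta$. This hypersurface is a piece of one of countably many algebraic Hodge loci \cite{CDK}, and it parameterizes rational fourfolds by Theorem~\ref{thmRat}(a). As $\Delta$ is arbitrary, the corollary follows.
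\end{proof}

\section{Computations: the bisecant lines}\label{comp}

In this section we prove Proposition~\ref{propCount}. The lines contained in $S$ would give excess contributions to the usual double point formula. We avoid them by writing $B$ as a degeneracy locus over the variety of lines of $X$.

\subsection{The variety of lines}
Let $X$ be any GM fourfold, and let $F$ be its scheme of lines. A line in $\mathbb G(1,4)$ corresponds to a flag $V_1\subset V_3\subset\mathbb C^5$, and it is the projectivization of $\mathcal V=V_1\otimes(V_3/V_1)$. So $F$ is the zero scheme of a section of $\mathcal V^\vee\oplus\operatorname{Sym}^2\mathcal V^\vee$ on the $8$-dimensional flag variety.

Every component of $F$ has dimension $3$. If its lines cover $X$, this holds because the general one is free. Otherwise they sweep out a variety of dimension at most $3$ other than $\PP^3$, and such a variety has at most a $3$-dimensional family of lines. Thus the schemes $F$ form a flat family of local complete intersections over $\mathcal P$.

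Put $h=c_1(V_1^\vee)$, and let $s,r$ be the first and second Chern classes of $(V_3/V_1)^\vee$. Then
\[
g:=c_1(\mathcal V^\vee)=2h+s,\qquad c:=c_2(\mathcal V^\vee)=h^2+hs+r,\qquad [F]=4gc^2 .
\]
The nonzero monomials of degree $8$ on the flag variety are
\begin{gather*}
h^4\cdot(r^2,rs^2,s^4)=(1,1,2),\qquad h^3\cdot(r^2s,rs^3,s^5)=(-1,-2,-5),\\
h^2\cdot(r^3,r^2s^2,rs^4,s^6)=(1,1,2,5).
\end{gather*}
So on $F$ we have
\begin{equation}\label{schubert}
g^3=260,\qquad gc=100,\qquad hg^2=100,\qquad hc=40 .
\end{equation}

Let $p:\mathcal L\to F$ be the universal line and $q:\mathcal L\to X$ the evaluation map. On $\mathcal L$ we have $H^2=gH-c$. Hence $p_*$ sends $H,H^2,H^3,H^4$ to $1$, $g$, $g^2-c$, $g^3-2gc$. In particular, $q$ has degree $(g^3-2gc)/10=6$. For a vanishing class $\gamma$, put $D_\gamma=p_*q^*\gamma\in H^2(F,\mathbb Q)$.

\begin{lemma}\label{lemAJ}
We have $p_*q^*\sigma_{1,1}=h$. For vanishing classes $\gamma,\gamma'$,
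\[
q^*\gamma=(H-g)D_\gamma,\qquad gD_\gamma D_{\gamma'}=-6\,\gamma\cdot\gamma',\qquad hD_\gamma^2=-2\gamma^2 .
\]
A product of degree $3$ on $F$ in $g$, $h$, $c$ and classes $D_\gamma$ is zero if it has an odd number of factors of the last kind.
\end{lemma}

\begin{proof}
The first assertion follows from $q^*\sigma_{1,1}=h(H-h)$. Write $q^*\gamma=HD_\gamma+p^*\eta$. Since $H\gamma=0$, we get $\eta=-gD_\gamma$. Then $6\,\gamma\cdot\gamma'=q^*\gamma\cdot q^*\gamma'=-gD_\gamma D_{\gamma'}$.

All these intersection numbers are locally constant over $\mathcal P$. For general $X$, we use \cite[Theorem~5.1 and its proof for fourfolds]{DK}: the threefold $F$ is a small resolution of a hyperplane section of a double EPW sextic, $h$ is the pull-back of its polarization, and $D_\gamma$ is the pull-back of a primitive class of Beauville--Bogomolov square $-\gamma^2$. The polarization has square $2$, so the Fujiki relation gives $hD_\gamma^2=-2\gamma^2$.

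The monodromy group of the vanishing cohomology is either finite or Zariski dense in the orthogonal group \cite[4.4.1]{Del}. It acts irreducibly and preserves an indefinite form, so it is not finite. Its Zariski closure therefore contains $-1$, and invariant multilinear forms of odd degree vanish.
\end{proof}

\subsection{The degeneracy locus}
Let $(S,X)$ be a good pair again.

\begin{lemma}\label{lemB}
There is an isomorphism $B\simeq\PP(R^1p_*q^*\II)$ under which $R$ is the pull-back of $\mathcal L$. The hyperplane class of $\PP^{11}$ restricts to $\zeta+g$, where $\zeta$ is the class of the tautological quotient.
\end{lemma}

\begin{proof}
The functor $R^1p_*$ commutes with base change, and $\omega_p=\OO(g-2H)$. By relative duality, a point of $\PP(R^1p_*q^*\II)$ with values in a scheme $T$ consists of a family of lines $\mathcal L_T$, a line bundle $\mathcal N$ on $T$, and a map
\[
q^*\II(2)\longrightarrow p^*\mathcal N(g)
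\]
which is nonzero on every fiber. The source is globally generated and the target is trivial on fibers, so this map is surjective. Such a surjection is the same as a lift of $\mathcal L_T\to X$ to $X'=\PP(\II(2))$ whose composite with $\varphi$ factors through $T$. In other words, it is a map $T\to\PP^{11}$ together with a family of lines contained in $X'\times_{\PP^{11}}T$. By \eqref{local}, such a family exists exactly when $T\to\PP^{11}$ factors through $B$, and it is then the pull-back of $R$.
\end{proof}

We have $\mathcal Ext^1(\II,\OO_X(-1))=\omega_S(1)$, which is globally generated by Lemma~\ref{lemSyz}, and $H^2(\OO_X(-1))=0$. So a basis of $H^0(\omega_S(1))$ gives an extension
\[
0\to\OO_X(-1)^{\oplus3}\to\mathcal F\to\II\to0
\]
with $\mathcal F$ locally free. Represent $Rp_*q^*\mathcal F$ by a complex $\GG^0\to\GG^1$ of vector bundles on $F$, and put $\GG=[\GG^0]-[\GG^1]$. Since $Rp_*\OO(-H)=0$, the cokernel of this complex is $R^1p_*q^*\II$. For the same reason, Grothendieck--Riemann--Roch gives
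\begin{equation}\label{grr}
\ch(\GG)=1-p_*\Bigl(q^*\ch(\OO_S)\cdot\bigl(1+\tfrac12\tau+\tfrac1{12}\tau^2\bigr)\Bigr),
\end{equation}
where $\tau=2H-g$ and $\tau^2=g^2-4c$. In particular, $\GG$ has rank one.

By Lemma~\ref{lemB}, $B$ is the zero scheme of $\GG^0\to\OO(\zeta)$ on the Cohen--Macaulay scheme $\PP(\GG^1)$. Its expected dimension is $1$, and $\dim B\leq1$ by Lemma~\ref{lemSmall}. Hence $[B]$ is the top Chern class of $(\GG^0)^\vee(\zeta)$. Pushing forward to $F$, we find that $[B]$ maps to $c_2(\GG)$ and $\zeta\cdot[B]$ maps to $-c_3(\GG)$. Therefore
\begin{equation}\label{porteous}
\deg B=g\,c_2(\GG)-c_3(\GG),\qquad \pi_*[R]\cdot\xi=c_2(\GG)\cdot p_*q^*\xi\quad\text{for }\xi\in H^4(X,\mathbb Q).
\end{equation}

\subsection{Proof of Proposition~\ref{propCount}}
Put $\kappa=[S]-H^2$ and $D=D_\kappa$. By Lemma~\ref{lemAJ}, $gD^2=-24$ and $hD^2=-8$. The Chern character of $\OO_S$ is the push-forward of $1-\frac12c_1(N)+\frac1{12}\bigl(2c_1(N)^2-c_2(N)\bigr)$. So \eqref{normal} gives
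\[
\ch(\OO_S)=H^2+\kappa-\tfrac7{10}H^3+\tfrac{11}{60}H^4 .
\]
We also have
\[
p_*(\tau H^2)=g^2-2c,\qquad p_*(\tau\,q^*\kappa)=-gD,\qquad p_*(\tau H^3)=g^3-3gc=-40 .
\]
Substituting in \eqref{grr}, and using \eqref{schubert} and Lemma~\ref{lemAJ}, we obtain
\begin{align*}
c_1(\GG)&=-(g+D),\\
\ch_2(\GG)&=\tfrac7{10}(g^2-c)-\tfrac12(g^2-2c)+\tfrac12gD,\\
\ch_3(\GG)&=-\tfrac{11}{60}\cdot60+\tfrac7{20}\cdot(-40)-\tfrac1{12}(g^3-4gc)=-\tfrac{40}3 .
\end{align*}
Hence
\[
c_2(\GG)=\tfrac12c_1(\GG)^2-\ch_2(\GG)=\tfrac3{10}(g^2-c)+\tfrac12gD+\tfrac12D^2 .
\]
For every vanishing class $\gamma$, it follows that
\begin{equation}\label{c2}
g\,c_2(\GG)=48-12=36,\qquad h\,c_2(\GG)=18-4=14,\qquad D_\gamma\,c_2(\GG)=-3\,\kappa\cdot\gamma .
\end{equation}
In particular, $c_1(\GG)c_2(\GG)=-(36-12)=-24$. Also $c_1(\GG)^3=-(260-72)=-188$. Thus
\[
c_3(\GG)=2\ch_3(\GG)+c_1(\GG)c_2(\GG)-\tfrac13c_1(\GG)^3=-\tfrac{80}3-24+\tfrac{188}3=12 .
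\]
By \eqref{porteous}, $\deg B=36-12=24$.

By \eqref{porteous} and \eqref{c2}, the class $\pi_*[R]$ has products $36$ with $H^2$ and $14$ with $\sigma_{1,1}$, and its vanishing component is $-3\kappa$. Therefore
\[
\pi_*[R]=4H^2-\sigma_{1,1}-3\kappa=7H^2-\sigma_{1,1}-3[S].
\]
This proves Proposition~\ref{propCount}.\qed

\begin{thebibliography}{AHTV19}

\bibitem[AHTV19]{AHTV} N.~Addington, B.~Hassett, Y.~Tschinkel, and A.~V\'arilly-Alvarado, \emph{Cubic fourfolds fibered in sextic del Pezzo surfaces}, Amer. J. Math. \textbf{141} (2019); arXiv:1606.05321.

\bibitem[BMP26]{BMP} V.~Benedetti, L.~Manivel, and N.~Perrin, \emph{Quantum cohomology and irrationality of Gushel--Mukai fourfolds}, arXiv:2603.17487.

\bibitem[CDK95]{CDK} E.~Cattani, P.~Deligne, and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[Del80]{Del} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

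\bibitem[dFF13]{dFF} T.~de~Fernex and D.~Fusi, \emph{Rationality in families of threefolds}, Rend. Circ. Mat. Palermo \textbf{62} (2013).

\bibitem[DIM15]{DIM} O.~Debarre, A.~Iliev, and L.~Manivel, \emph{Special prime Fano fourfolds of degree 10 and index 2}, London Math. Soc. Lecture Note Ser. \textbf{417} (2015); arXiv:1302.1398.

\bibitem[DK19]{DK} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. \textbf{59} (2019); arXiv:1605.05648.

\bibitem[Fay26]{Fay} A.~Fay, \emph{Hasse obstructions to rationality for special fourfolds}, arXiv:2609.06759.

\bibitem[Gre84]{Gre} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984).

\bibitem[Has99]{Has99} B.~Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[Has24]{Has24} B.~Hassett, \emph{Cubic fourfolds of discriminant 24 and rationality}, arXiv:2411.04222.

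\bibitem[HKS92]{HKS} K.~Hulek, S.~Katz, and F.-O.~Schreyer, \emph{Cremona transformations and syzygies}, Math. Z. \textbf{209} (1992).

\bibitem[HS20]{HS} M.~Hoff and G.~Staglian\`o, \emph{New examples of rational Gushel--Mukai fourfolds}, Math. Z. \textbf{296} (2020); arXiv:1910.12838.

\bibitem[Kaw89]{Kaw} Y.~Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989).

\bibitem[KO73]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973).

\bibitem[KP18]{KP} A.~Kuznetsov and A.~Perry, \emph{Derived categories of Gushel--Mukai varieties}, Compos. Math. \textbf{154} (2018).

\bibitem[KT19]{KT} M.~Kontsevich and Y.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019).

\bibitem[OAI26]{OAI} OpenAI, \emph{Irrational cubic fourfolds with geometric K3 categories}, preprint (2026), \url{https://github.com/openai/math}.

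\bibitem[Per22]{Per} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. \textbf{158} (2022); arXiv:2004.03163.

\bibitem[PPZ22]{PPZ} A.~Perry, L.~Pertusi, and X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. \textbf{26} (2022).

\bibitem[RS23]{RS} F.~Russo and G.~Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Sta20a]{Sta} G.~Staglian\`o, \emph{On some families of Gushel--Mukai fourfolds}, arXiv:2002.07026.

\bibitem[Sta20b]{StaG} G.~Staglian\`o, \emph{Some new rational Gushel fourfolds}, arXiv:2003.07809.

\bibitem[Sta22]{StaE} G.~Staglian\`o, \emph{Explicit computations with cubic fourfolds, Gushel--Mukai fourfolds, and their associated K3 surfaces}, arXiv:2204.11518.

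\bibitem[Tak89]{Tak} K.~Takeuchi, \emph{Some birational maps of Fano 3-folds}, Compos. Math. \textbf{71} (1989).

\bibitem[Ver01]{Ver} P.~Vermeire, \emph{Some results on secant varieties leading to a geometric flip construction}, Compos. Math. \textbf{125} (2001).

\end{thebibliography}

\end{document}
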